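\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Dt}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\TF}{\mathbf{T}}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\Ld}{L_{\partial}}
\newcommand{\LdH}{L_{\partial}^{\mathsf{H}}}
\newcommand{\Pd}{P_{\partial}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
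\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Regularity of the conservative wave equation]{Regularity of the conservative wave equation and of port-Hamiltonian systems on non-smooth spatial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation on a bounded Lipschitz domain with scattering boundary control and observation. Weiss asked in 2004 whether this conservative system is regular, that is, whether its transfer function has a strong limit at $+\infty$. We prove that it is, and we compute the limit.
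The answer follows from a theorem on first order port-Hamiltonian systems with block structure on arbitrary open sets of finite perimeter. Such a system is regular whenever its Hamiltonian density has a trace on the controlled boundary, and its feedthrough is the reflection matrix at normal incidence.
The proof combines an energy estimate with boundary layers that need no charts. The theorem also covers the Maxwell equations and the Mindlin plate.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the instantaneous response of hyperbolic boundary control systems on non-smooth multidimensional domains. The model case is
\begin{equation}\label{eq:wave}
\begin{aligned}
\partial_t^2 z&=\Delta z &&\text{in }\Omega,\\
z&=0 &&\text{on }\Gamma_0,\\
\partial_\nu z+\abs{b}^2\partial_t z&=\sqrt2\,b\,u &&\text{on }\Gamma_1,\\
\partial_\nu z-\abs{b}^2\partial_t z&=\sqrt2\,b\,y &&\text{on }\Gamma_1,
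\end{aligned}
\end{equation}
where $\Omega\subseteq\R^n$ is a bounded Lipschitz domain whose boundary is split into $\Gamma_0$ and $\Gamma_1$, the function $b\in L^\infty(\Gamma_1)$ is non-zero a.e., $u$ is the input and $y$ is the output. Weiss and Tucsnak \cite{WT03} proved that \eqref{eq:wave} is a conservative well-posed linear system.

A well-posed system is \emph{regular} if its transfer function $\TF(s)$ has a strong limit $D$, the \emph{feedthrough}, as $s\to+\infty$. These are the systems that can be written in the familiar form $\dot x=Ax+Bu$, $y=Cx+Du$, with a canonical extension of $C$, and for which the usual feedback formulas hold \cite{Wei94a,Wei94b}. Whether \eqref{eq:wave} is regular was posed by Weiss \cite{Wei04} as Problem~7.4 of \emph{Unsolved Problems in Mathematical Systems and Control Theory}. We show in Theorem~\ref{th:wave} that the answer is yes, for every Lipschitz domain and every $b$, with
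\[
D=\frac{1-\abs{b}^2}{1+\abs{b}^2}.
\]
For $n\ge2$ the limit is never attained in operator norm. If $1/b$ is bounded, it holds as $\Re s\to\infty$ with no restriction on $\Im s$.

We obtain regularity from a result on the port-Hamiltonian systems
\begin{equation}\label{eq:phs}
\partial_t x=\sum_{i=1}^n\begin{bmatrix}0&L_i\\ L_i\herm&0\end{bmatrix}\partial_i(\Ham x)+P_0\Ham x,
\end{equation}
whose well-posedness on Lipschitz domains is due to Skrepek \cite{Skr21}, after earlier work on the wave and Maxwell equations \cite{KZ15,WS13}. Regularity is not considered in \cite{Skr21}. Theorem~\ref{th:main} proves it for arbitrary matrices $L_i$ on every open set of finite perimeter, provided that $\Ham$ has a trace on $\Gamma_1$. The boundary may be characteristic of varying rank. By Corollary~\ref{co:well-posed}, every invertible recombination of input and output that is well-posed is regular as well.

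In one space dimension, the implication from well-posedness to regularity was proved by Zwart, Le Gorrec, Maschke and Villegas \cite{ZLMV10}. In higher dimensions the closest results we know are those of Guo and X.~Zhang \cite{GZ05} and of Guo and Z.-X.~Zhang \cite{GZ07}. They treat a different system, the wave equation with Dirichlet control, on smooth domains. For a smooth boundary, the regularity of \eqref{eq:wave} can be derived from the same kind of elliptic boundary layer asymptotics, which go back to \cite{VL57}. These asymptotics differentiate the normal vector, which in Weiss's problem is only measurable. We know of no earlier answer for Lipschitz domains, and of no regularity theorem for the class \eqref{eq:phs} with $n\ge2$.

Our boundary spaces, adapted from \cite{Skr21}, form a quasi Gelfand triple. In general the natural trace space of \eqref{eq:phs} and its dual are not comparable with $L^2(\Gamma_1)$. Nevertheless, their intersections with the pivot space in $L^2(\Gamma_1)$ add up to that whole space, and the energy balance can be written there. We read this balance as a stability estimate: to compute $\TF(s)$ it suffices to find an approximate solution whose boundary values are nearly correct in $L^2$. This matters because the boundary values we aim at depend on the normal, and need not lie in either trace space.

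The approximate solutions are built in Section~\ref{sec:layers}. As a substitute for the distance to the boundary we use the mollified indicator function of $\Omega$, a device that goes back to De Giorgi \cite{DG54}. Comparison with tangent half-spaces at almost every boundary point is familiar from heat trace asymptotics \cite{Bro93}. Section~\ref{sec:wave} contains the answer to Weiss's question and further examples. The appendix shows that regularity can fail if $\Ham$ has no trace, or if the controlled boundary is not rectifiable.

\section{Regular Systems}

We first collect what we need from systems theory; see \cite{MS07,Sta05,Wei94a} for background. All spaces are complex, and inner products are linear in the first argument.

\begin{definition}\label{def:bcs}
Let $\X$ and $\U$ be Hilbert spaces, and let $A\colon\Z\to\X$ and $G,K\colon\Z\to\U$ be linear maps on a subspace $\Z\subseteq\X$. We call $(G,A,K)$ a \emph{scattering passive boundary control system} if $x\mapsto(Gx,Ax,Kx)$ is closed, $G$ is onto, $A|_{\ker G}$ generates a contraction semigroup, and
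\begin{equation}\label{eq:passive}
2\Re\ip{Ax,x}+\norm{Kx}^2\le\norm{Gx}^2\quad\text{for all }x\in\Z.
\end{equation}
\end{definition}

The equations $\dot x=Ax$, $u=Gx$, $y=Kx$ then define a well-posed linear system \cite{MS07}. For $\Re s>0$ and $u\in\U$ there is exactly one $x\in\Z$ with $Ax=sx$ and $Gx=u$, and the \emph{transfer function} is given by $\TF(s)u=Kx$. It is holomorphic, and $\norm{\TF(s)}\le1$ by \eqref{eq:passive}.

\begin{definition}
A well-posed system is \emph{regular} with \emph{feedthrough} $D$ if $\TF(s)u\to Du$ for every $u$ as $s\to+\infty$ along the real axis.
\end{definition}

An equivalent condition is that the output $y$ for zero initial state and constant input $u$ satisfies $\frac1t\int_0^ty\to Du$ as $t\to0$; see \cite{Wei94a}.

\begin{lemma}\label{le:stability}
Let $(G,A,K)$ be as in Definition~\ref{def:bcs}. For $\Re s>0$, $u,y\in\U$ and $x\in\Z$ we have
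\[
\norm{\TF(s)u-y}\le\norm{Gx-u}+\norm{Kx-y}+\frac{\norm{(s-A)x}}{\sqrt{2\Re s}}.
\]
\end{lemma}

\begin{proof}
Let $x_0\in\ker(s-A)$ satisfy $Gx_0=Gx$, and put $w=x-x_0$. Since $Gw=0$, \eqref{eq:passive} gives
\[
\norm{Kw}^2\le2\Re\ip{(s-A)x,w}-2\Re s\,\norm{w}^2\le\frac{\norm{(s-A)x}^2}{2\Re s}.
\]
Now use $Kw=Kx-\TF(s)Gx$ and $\norm{\TF(s)}\le1$.
\end{proof}

\section{Boundary Spaces}\label{sec:spaces}

Here we adapt the construction of \cite{Skr21} to sets of finite perimeter. The following setting is fixed from now on.

\begin{assumption}\label{as:setting}
Let $L_1,\dots,L_n\in\C^{m_1\times m_2}$ and $m=m_1+m_2$. Let $\Omega\subseteq\R^n$ be open and of finite perimeter, that is, $\nabla\ind_\Omega=-\nu\mu$ with a finite measure $\mu$ on $\partial\Omega$ and $\abs{\nu}=1$ $\mu$-a.e. Let $\Gamma_1\subseteq\partial\Omega$ be relatively open and $\Gamma_0=\partial\Omega\setminus\Gamma_1$. Let $\Ham,P_0\in L^\infty(\Omega)^{m\times m}$, where $\Ham$ is Hermitian and uniformly positive, and $P_0+P_0\herm\le0$.
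\end{assumption}

For a bounded Lipschitz boundary, $\mu$ is the surface measure and $\nu$ is the outer normal. Integrals over the boundary always refer to $\mu$. We need two classical facts, De Giorgi's blow-up theorem and the relative isoperimetric inequality \cite[Theorem~15.5 and Proposition~12.37]{Mag12}. Both are elementary for $n=1$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item For $\mu$-a.e.\ $\zeta$ the functions $\eta\mapsto\ind_\Omega(\zeta+\eta/s)$ converge in $L^1_{\mathrm{loc}}$ to the indicator function of $\{\eta\cdot\nu(\zeta)<0\}$ as $s\to\infty$, and
\[
s^{n-1}\int\varphi(s(\xi-\zeta))\dd\mu(\xi)\to\int_{\nu(\zeta)^\perp}\varphi\quad\text{for all }\varphi\in C_c(\R^n).
\]
\item For every $\delta>0$ there is a $c>0$ such that $\mu(B)\ge cr^{n-1}$ for each open ball $B$ of radius $r$ with $\delta\le\abs{B\cap\Omega}/\abs{B}\le1-\delta$.
\end{enumerate}

We write $\Ld=\sum_iL_i\partial_i$, $\LdH=\sum_iL_i\herm\partial_i$, $L_\nu=\sum_i\nu_iL_i$ and
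\[
P_i=\begin{bmatrix}0&L_i\\L_i\herm&0\end{bmatrix},\qquad\Pd=\sum_iP_i\partial_i,\qquad P_\nu=\sum_i\nu_iP_i.
\]
The maximal domains of $\Ld$ and $\LdH$ in $L^2(\Omega)$ are denoted by $H(\Ld,\Omega)$ and $H(\LdH,\Omega)$, and they carry the graph norms. Let $\Pi(\zeta)$ be the orthogonal projection onto $\ran L_\nu(\zeta)$, and set
\[
\U=\{\phi\in L^2(\Gamma_1)^{m_1}:\Pi\phi=\phi\},\qquad\Dt=C_c^\infty(\R^n\setminus\Gamma_0).
\]
The restrictions of $\Dt$ to $\Gamma_1$ are dense in $L^2(\Gamma_1)$. Therefore $\Pi\Dt^{m_1}$ and $L_\nu\Dt^{m_2}$ are dense in $\U$.

\begin{definition}\label{def:W}
Let $W_{\max}$ consist of all $g\in H(\LdH,\Omega)$ for which there is a $\pi g\in\U$ with
\begin{equation}\label{eq:green}
\ip{\Ld f,g}_{L^2(\Omega)}+\ip{f,\LdH g}_{L^2(\Omega)}=\ip{L_\nu f,\pi g}_{\U}
\end{equation}
for all $f\in\Dt^{m_2}$. The element $\pi g$ is unique, and $W_{\max}$ is a Hilbert space with the norm $(\norm{g}^2+\norm{\LdH g}^2+\norm{\pi g}^2)^{1/2}$. By Gauss's theorem it contains $\Dt^{m_1}|_\Omega$, where $\pi g=\Pi g|_{\Gamma_1}$.

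We fix an arbitrary closed subspace $W$ with $\Dt^{m_1}|_\Omega\subseteq W\subseteq W_{\max}$. Let $W^\dagger$ consist of all $f\in H(\Ld,\Omega)$ for which there is an element of $\U$, again denoted by $L_\nu f$, such that \eqref{eq:green} holds for all $g\in W$.
\end{definition}

This element is unique as well. The space $W^\dagger$ contains $\Dt^{m_2}|_\Omega$, and there $L_\nu f$ is the pointwise product. The choice of $W$ encodes the homogeneous boundary condition on $\Gamma_0$.

We recall the notion from \cite[Section~4]{Skr21}. Let $\mathcal V$ be a Hilbert space, and let $\iota$ be a closed, densely defined, injective operator from $\mathcal V$ to $\U$ with dense range. Then $(\mathcal V,\U,\mathcal V')$ is a \emph{quasi Gelfand triple} with pivot space $\U$. The sets $D_+=\ran\iota$ and $D_-=\dom\iota^*$ play the roles of $\mathcal V\cap\U$ and $\mathcal V'\cap\U$. As observed there, von Neumann's theorem that $I+\iota\iota^*$ is onto gives
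\begin{equation}\label{eq:sum}
D_++D_-=\U.
\end{equation}

\begin{proposition}\label{pr:triple}
Let $\overline W$ and $N$ be the closures of $W$ and $W\cap\ker\pi$ in $H(\LdH,\Omega)$, and let $\mathcal V=\overline W/N$. Then $\iota(g+N)=\pi g$, $g\in W$, defines a quasi Gelfand triple with $D_+=\pi W$ and $D_-=L_\nu W^\dagger$.
\end{proposition}

\begin{proof}
If $g\in W\cap N$, then the left side of \eqref{eq:green} vanishes for all $f\in\Dt^{m_2}$, so $\pi g=0$. Hence $\iota$ is well defined. It is injective and densely defined, and its range is dense.

Suppose that $g_k\in W$, $g_k+N\to g+N$ and $\pi g_k\to\phi$. After adding elements of $W\cap\ker\pi$ to $g_k$, we may assume that $g_k\to g$ in $H(\LdH,\Omega)$. Then $(g_k)$ is a Cauchy sequence in $W$, so $g\in W$ and $\pi g=\phi$. Thus $\iota$ is closed.

The inclusion $L_\nu W^\dagger\subseteq D_-$ follows from \eqref{eq:green}. Conversely, let $\psi\in D_-$. By the Riesz theorem there is an $h\in\overline W$ with $\ip{\psi,\pi g}=\ip{h,g}+\ip{\LdH h,\LdH g}$ for all $g\in W$. Taking $g\in C_c^\infty(\Omega)^{m_1}$ gives $\Ld\LdH h=h$. So $f=\LdH h$ lies in $W^\dagger$, and $L_\nu f=\psi$.
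\end{proof}

The state space is $\X=L^2(\Omega)^m$ with the inner product $\ip{\Ham\,\cdot,\cdot}_{L^2}$. For $x$ in $\Z=\Ham^{-1}(W\times W^\dagger)$ we write $\Ham x=e=(e_1,e_2)$ and define
\begin{equation}\label{eq:system}
Ax=(\Pd+P_0)e,\qquad Gx=\frac{L_\nu e_2+\pi e_1}{\sqrt2},\qquad Kx=\frac{L_\nu e_2-\pi e_1}{\sqrt2}.
\end{equation}

\begin{proposition}\label{pr:bcs}
The operators \eqref{eq:system} form a scattering passive boundary control system.
\end{proposition}

\begin{proof}
For $e,e'\in W\times W^\dagger$, \eqref{eq:green} gives
\begin{equation}\label{eq:green2}
\ip{\Pd e,e'}+\ip{e,\Pd e'}=\ip{L_\nu e_2,\pi e_1'}+\ip{\pi e_1,L_\nu e_2'}.
\end{equation}
For $e'=e$ the right side equals $\norm{Gx}^2-\norm{Kx}^2$, which proves \eqref{eq:passive}. Closedness is immediate from Definition~\ref{def:W}. The operator $G$ is onto by \eqref{eq:sum} and Proposition~\ref{pr:triple}.

Given $(f_1,f_2)\in L^2(\Omega)^m$, choose $g\in W$ with $\ip{g,g'}_W=\ip{f_1,g'}-\ip{f_2,\LdH g'}$ for all $g'\in W$. Put $e=(g,\LdH g+f_2)$. Then
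\[
\ip{g-f_1,g'}+\ip{e_2,\LdH g'}=-\ip{\pi g,\pi g'}\quad\text{for all }g'\in W.
\]
Hence $\Ld e_2=g-f_1$, $e_2\in W^\dagger$ and $L_\nu e_2=-\pi e_1$, and we have $(I-\Pd)e=(f_1,f_2)$. So the restriction of $\Pd$ to $\Ham\ker G$ is maximal dissipative in $L^2(\Omega)^m$. It remains so after adding the bounded dissipative operator $P_0-\Ham^{-1}+c$, where $c>0$ is small. Therefore $\Ham^{-1}-\Pd-P_0$ maps $\Ham\ker G$ onto $L^2(\Omega)^m$. This says that $I-A|_{\ker G}$ is onto, and the Lumer--Phillips theorem applies.
\end{proof}

\begin{remark}
On a Lipschitz domain, the solution space of the scattering systems in \cite[Section~7]{Skr21} arises when $W$ consists of the functions whose trace vanishes on $\Gamma_0$ and lies in the pivot space. Our feedthrough will not depend on $W$. In particular, we need not decide whether weak and strong $L^2$ traces coincide, a question studied for the curl operator in \cite{SP}.
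\end{remark}

\section{Boundary Layers}\label{sec:layers}

For large $s$, solutions of $Ax=sx$ should look like functions of $s$ times the depth below the boundary. We first solve the resulting ordinary differential equation, and then transplant its solutions to $\Omega$.

\begin{definition}\label{def:trace}
Let $0<s_k\to\infty$. We say that $\Ham$ has the \emph{trace $\Ham_0$ along $(s_k)$} if, for $\mu$-a.e.\ $\zeta\in\Gamma_1$ and every $R>0$,
\[
s_k^n\int_{\Omega\cap B(\zeta,R/s_k)}\abs{\Ham(\xi)-\Ham_0(\zeta)}\dd\xi\to0.
\]
If this holds for every such sequence, then $\Ham_0$ is the \emph{trace} of $\Ham$.
\end{definition}

Being a limit of averages, $\Ham_0$ is measurable and obeys the same bounds as $\Ham$. A trace exists if $\Ham$ extends continuously to $\Omega\cup\Gamma_1$. It also exists if $\Ham$ is the restriction of a function in $BV_{\mathrm{loc}}(\R^n)$; see \cite[Theorem~3.77]{AFP00}.

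For $\zeta\in\Gamma_1$ and $v=(v_1,v_2)\in\C^m$ we put
\[
G_\zeta v=\frac{L_\nu v_2+\Pi v_1}{\sqrt2},\qquad K_\zeta v=\frac{L_\nu v_2-\Pi v_1}{\sqrt2}.
\]
Let $E(\zeta)$ be the sum of the eigenspaces of $\Ham_0(\zeta)P_\nu(\zeta)$ that belong to positive eigenvalues.

\begin{lemma}\label{le:ode}
The map $G_\zeta\colon E(\zeta)\to\ran L_\nu(\zeta)$ is bijective, and
\begin{equation}\label{eq:D}
D(\zeta)=K_\zeta\bigl(G_\zeta|_{E(\zeta)}\bigr)^{-1}
\end{equation}
is a contraction on $\ran L_\nu(\zeta)$ that depends measurably on $\zeta$. For every $v\in E(\zeta)$ there is a $\Phi\in H^1(0,\infty)^m$ with
\begin{equation}\label{eq:ode}
\Ham_0^{-1}\Phi+P_\nu\Phi'=0,\qquad\Phi(0)=v.
\end{equation}
If $v$ depends measurably on $\zeta$, then so does $\Phi$.
\end{lemma}

\begin{proof}
The matrix $\Ham_0P_\nu$ is self-adjoint for the inner product $\ip{\Ham_0^{-1}\cdot,\cdot}$. By Sylvester's law it has as many positive eigenvalues as $P_\nu$, so $\dim E(\zeta)=\operatorname{rank}L_\nu(\zeta)$. Decompose $0\ne v\in E(\zeta)$ into eigenvectors $v^\lambda$. Then
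\[
\abs{G_\zeta v}^2-\abs{K_\zeta v}^2=\ip{P_\nu v,v}=\sum_{\lambda>0}\lambda\ip{\Ham_0^{-1}v^\lambda,v^\lambda}>0.
\]
Hence $G_\zeta$ is injective on $E(\zeta)$, thus bijective, and $D(\zeta)$ is a contraction. The function $\Phi(r)=\sum_{\lambda>0}\mathrm e^{-r/\lambda}v^\lambda$ solves \eqref{eq:ode}. All these objects are built from $(\nu,\Ham_0)$ by Borel functional calculus and Moore--Penrose inverses, which preserve measurability.
\end{proof}

We also write $D$ for the corresponding multiplication operator on $\U$. The next lemma is the main step. No derivative of $\nu$ or $\Ham$ appears in it.

\begin{lemma}\label{le:layer}
Let $\Ham$ have the trace $\Ham_0$ along $(s_k)$. Let $\Phi(\zeta,r)=\sum_j\theta_j(r)a_j(\zeta)$ be a finite sum with $\theta_j\in C_c^\infty(\R)$ and $a_j\in\Dt^m$. Then there are $e_s\in\Dt^m$ such that, as $s=s_k\to\infty$, we have $e_s\to\Phi(\cdot,0)$ in $L^2(\Gamma_1)^m$ and
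\begin{multline}\label{eq:residual}
\limsup\frac1s\norm[\big]{(s\Ham^{-1}-\Pd-P_0)e_s}^2_{L^2(\Omega)}\\
\le\int_{\Gamma_1}\int_0^\infty\abs[\big]{\Ham_0^{-1}\Phi+P_\nu\partial_r\Phi}^2\dd r\dd\mu.
\end{multline}
\end{lemma}

\begin{proof}
Choose $R$ with $\supp\theta_j\subseteq(-R,R)$ for all $j$. Take a smooth radial function $\rho$ with integral $1$ that is positive in the open ball $B(0,R)$ and zero outside. The function $\Theta(r)=\int_{\eta_1<r}\rho(\eta)\dd\eta$ maps $(-R,R)$ diffeomorphically onto $(0,1)$. Hence there are $\delta>0$ and smooth functions $\vartheta_j$ supported in $[\delta,1-\delta]$ such that $\vartheta_j\circ\Theta=\theta_j$ on $\R$. We define
\[
\psi_s(\xi)=\int\rho(\eta)\ind_\Omega(\xi+\eta/s)\dd\eta,\qquad e_s=\sum_j\vartheta_j(\psi_s)\,a_j\in\Dt^m.
\]

\step{Step 1. Boundary values.}
Let $\zeta$ be as in (P1), and write $r=-\eta\cdot\nu(\zeta)$. The function $\psi_s(\zeta+\cdot/s)$ is the convolution of $\rho$ with $\ind_\Omega(\zeta+\cdot/s)$. Therefore
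\begin{equation}\label{eq:blowup}
\psi_s(\zeta+\eta/s)\to\Theta(r),\qquad s^{-1}(\nabla\psi_s)(\zeta+\eta/s)\to-\Theta'(r)\nu(\zeta),
\end{equation}
locally uniformly in $\eta$. Taking $\eta=0$ gives $e_s(\zeta)\to\Phi(\zeta,0)$. Dominated convergence proves the first claim.

\step{Step 2. The rescaled residual.}
Let $F_s=s^{-1}(s\Ham^{-1}-\Pd-P_0)e_s$ in $\Omega$, and $F_s=0$ elsewhere. In $\Omega$ we have
\[
F_s=\sum_j\Bigl(\vartheta_j(\psi_s)\Ham^{-1}a_j-\vartheta_j'(\psi_s)\sum_i\frac{\partial_i\psi_s}{s}P_ia_j-\frac{\vartheta_j(\psi_s)}{s}(\Pd+P_0)a_j\Bigr).
\]
Since $\abs{\nabla\psi_s}\le Cs$, the functions $F_s$ are uniformly bounded for $s\ge1$. They vanish outside $S_s=\{\delta\le\psi_s\le1-\delta\}$.

Put $F=\Ham_0^{-1}\Phi+P_\nu\partial_r\Phi$ on $\Gamma_1\times(0,\infty)$, and $F=0$ on the rest of $\partial\Omega\times\R$. By (P1), \eqref{eq:blowup} and Definition~\ref{def:trace}, for $\mu$-a.e.\ $\zeta$,
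\begin{equation}\label{eq:Fs}
F_s(\zeta+\eta/s)\to F(\zeta,-\eta\cdot\nu(\zeta))\quad\text{locally in measure with respect to }\eta.
\end{equation}
For $\zeta\in\Gamma_0$ this holds because every $a_j$ vanishes near $\zeta$.

\step{Step 3. Integration.}
Fix $0\le\varphi\in C_c(\R^n)$ with $\varphi\ge1$ on $B(0,R)$, and let
\[
w_s(\xi)=s^{n-1}\int\varphi(s(\xi-\zeta))\dd\mu(\zeta).
\]
Let $\xi\in S_s$. As $\rho$ is bounded, both $\Omega$ and its complement fill a fixed fraction of $B(\xi,R/s)$. By (P2) there is a $c>0$, independent of $s$, with $w_s\ge c$ on $S_s$. Thus $\abs{F_s}^2=\abs{F_s}^2w_s/\max\{w_s,c\}$ everywhere, and Fubini's theorem gives
\begin{equation}\label{eq:fubini}
s\int\abs{F_s}^2\dd\xi=\iint\varphi(\eta)\,\frac{\abs{F_s}^2}{\max\{w_s,c\}}(\zeta+\eta/s)\dd\eta\dd\mu(\zeta).
\end{equation}
The inner integrals are uniformly bounded. By (P1), $w_s(\zeta+\eta/s)$ converges to the integral $w(\zeta,r)$ of $\varphi$ over the hyperplane $\{\eta':-\eta'\cdot\nu(\zeta)=r\}$, where again $r=-\eta\cdot\nu(\zeta)$. Together with \eqref{eq:Fs}, this shows that the inner integral converges for $\mu$-a.e.\ $\zeta$ to
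\[
\int_0^\infty\abs{F(\zeta,r)}^2\frac{w(\zeta,r)}{\max\{w(\zeta,r),c\}}\dd r\le\int_0^\infty\abs{F(\zeta,r)}^2\dd r.
\]
Since $\mu$ is finite, dominated convergence in \eqref{eq:fubini} yields \eqref{eq:residual}.
\end{proof}

\section{Port-Hamiltonian Systems as Regular Systems}

We can now compute the limit of the transfer function $\TF$ of \eqref{eq:system}.

\begin{theorem}\label{th:main}
Let Assumption~\ref{as:setting} hold, and let $W$ be as in Definition~\ref{def:W}. If $\Ham$ has the trace $\Ham_0$ along $(s_k)$, then
\[
\TF(s_k)\to D\quad\text{and}\quad\TF(s_k)^*\to D^*\quad\text{strongly},
\]
where $D$ is given by \eqref{eq:D}. In particular, if $\Ham$ has a trace, then the system \eqref{eq:system} is regular with feedthrough $D$.
\end{theorem}

\begin{proof}
\emph{Step 1. Convergence of $\TF(s_k)$.}
Let $u\in\U$, and let $\Phi_0(\zeta,\cdot)$ be the solution of \eqref{eq:ode} with $v=(G_\zeta|_{E(\zeta)})^{-1}u(\zeta)$. Then
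\[
G_\zeta\Phi_0(\zeta,0)=u(\zeta),\qquad K_\zeta\Phi_0(\zeta,0)=D(\zeta)u(\zeta).
\]
As $\TF(s_k)$ and $D$ are contractions, it suffices to treat a dense set of inputs. After multiplying $u$ by the indicator function of $\{\zeta:\norm{\Phi_0(\zeta,\cdot)}_{H^1}\le\ell\}$ with $\ell$ large, we may therefore assume that $\Phi_0\in L^2(\Gamma_1;H^1(0,\infty)^m)$.

The functions $\Phi$ of Lemma~\ref{le:layer} are dense in this space. Choose one at distance less than $\varepsilon$ from $\Phi_0$. By \eqref{eq:ode}, the right side of \eqref{eq:residual} is at most $C\varepsilon^2$. Moreover, $\norm{\Phi(\cdot,0)-\Phi_0(\cdot,0)}_{L^2(\Gamma_1)}\le C\varepsilon$. Here $C$ depends only on the $L_i$ and on the bounds for $\Ham$.

The states $x_s=\Ham^{-1}e_s$ lie in $\Z$, and $Gx_s$, $Kx_s$ are the pointwise expressions $G_\zeta e_s(\zeta)$, $K_\zeta e_s(\zeta)$. So Lemma~\ref{le:layer} gives, along $s=s_k$,
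\[
\limsup\Bigl(\norm{Gx_s-u}+\norm{Kx_s-Du}+s^{-1/2}\norm{(s-A)x_s}_{\X}\Bigr)\le C\varepsilon.
\]
By Lemma~\ref{le:stability}, $\limsup\norm{\TF(s_k)u-Du}\le C\varepsilon$. Now let $\varepsilon\to0$.

\step{Step 2. Convergence of the adjoints.}
Let $J=\diag(I_{m_1},-I_{m_2})$. Consider the system \eqref{eq:system} with the same $W$, but with coefficients $J\Ham J$ and $JP_0\herm J$. We mark its objects by a tilde. Let $s>0$, $Ax=sx$ and $\tilde A\tilde x=s\tilde x$. Since $J\Pd J=-\Pd$, the function $e'=J\tilde e$ solves $(s\Ham^{-1}+\Pd-P_0\herm)e'=0$. Hence the left side of \eqref{eq:green2} vanishes, and
\[
0=\ip{L_\nu e_2,\pi\tilde e_1}-\ip{\pi e_1,L_\nu\tilde e_2}=\ip{Kx,\tilde G\tilde x}-\ip{Gx,\tilde K\tilde x}.
\]
This means $\TF(s)^*=\tilde\TF(s)$. By Step~1, $\TF(s_k)^*$ converges strongly, and its limit must be $D^*$.
\end{proof}

Next we allow other inputs and outputs, which need be neither passive nor local.

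\begin{corollary}\label{co:well-posed}
Let $\Ham$ have a trace. Let $S=[S_{ij}]$ be a bounded bijection from $\U\times\U$ onto a product $\hat\U\times\hat{\mathcal Y}$ of Hilbert spaces, and put
\[
\hat G=S_{11}G+S_{12}K,\qquad\hat K=S_{21}G+S_{22}K.
\]
Assume that, for all large $s>0$, the map $\hat G\colon\ker(s-A)\to\hat\U$ is bijective and $\hat\TF(s)=\hat K(\hat G|_{\ker(s-A)})^{-1}$ is bounded uniformly in $s$. This is the case if $(\hat G,A,\hat K)$ is a well-posed boundary control system. Then $S_{11}+S_{12}D$ is invertible, and
\[
\hat\TF(s)\to(S_{21}+S_{22}D)(S_{11}+S_{12}D)^{-1}\quad\text{strongly as }s\to+\infty.
\]
\end{corollary}

\begin{proof}
By assumption $X(s)=S_{11}+S_{12}\TF(s)$ is bijective, and
\[
S\begin{bmatrix}I\\ \TF(s)\end{bmatrix}X(s)^{-1}=\begin{bmatrix}I\\ \hat\TF(s)\end{bmatrix}.
\]
So $X(s)^{-1}$ is uniformly bounded, and $X(s)$ and $X(s)^*$ are uniformly bounded from below. By Theorem~\ref{th:main} these lower bounds pass to $X=S_{11}+S_{12}D$ and to $X^*$. Hence $X$ is invertible, and $X(s)^{-1}-X^{-1}=X(s)^{-1}(X-X(s))X^{-1}$ tends strongly to $0$. The second row of the displayed identity gives the claim.
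\end{proof}

In most applications the Hamiltonian density is block diagonal. Then $D$ has a closed form.

\begin{proposition}\label{pr:formula}
Let $\Ham_0=\diag(\Ham_1,\Ham_2)$ with blocks of sizes $m_1$ and $m_2$, and let
\[
Y=\Ham_1^{-1/2}\bigl(\Ham_1^{1/2}L_\nu\Ham_2L_\nu\herm\Ham_1^{1/2}\bigr)^{1/2}\Ham_1^{-1/2}.
\]
Then $D=(Y-I)(Y+I)^{-1}$ on $\ran L_\nu$.
\end{proposition}

\begin{proof}
An eigenvector of $\Ham_0P_\nu$ for $\lambda>0$ satisfies $\Ham_1L_\nu v_2=\lambda v_1$ and $\Ham_2L_\nu\herm v_1=\lambda v_2$. So $\Ham_1^{-1/2}v_1$ is an eigenvector for $\lambda^2$ of the matrix in parentheses, and $Yv_1=\lambda\Ham_1^{-1}v_1=L_\nu v_2$. Since $Y\ge0$ and $\ker Y=\ker L_\nu\herm$, we have $Y=Y\Pi$. Thus $\sqrt2\,G_\zeta v=(Y+I)\Pi v_1$ and $\sqrt2\,K_\zeta v=(Y-I)\Pi v_1$ for all $v\in E(\zeta)$.
\end{proof}

\section{The Conservative Wave Equation and Further Examples}\label{sec:wave}

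We return to \eqref{eq:wave}. Let $n\ge2$, let $\Omega$ be a bounded Lipschitz domain, and let $b\in L^\infty(\Gamma_1)$. Let $W$ be any closed subspace of $H^1(\Omega)$ that contains $\Dt|_\Omega$. For \eqref{eq:wave} it is the space of functions with zero trace on the Dirichlet part of the boundary.

For $\Re s>0$ and $u\in L^2(\Gamma_1)$ the Lax--Milgram lemma gives a unique $z\in W$ with
\begin{equation}\label{eq:weak}
s^2\ip{z,g}+\ip{\nabla z,\nabla g}+s\ip{\abs{b}^2z,g}_{\Gamma_1}=\sqrt2\,\ip{bu,g}_{\Gamma_1}\quad\text{for all }g\in W.
\end{equation}
The transfer function of \eqref{eq:wave} is $\TF_b(s)u=u-\sqrt2\,s\bar b\,z|_{\Gamma_1}$; see \cite{WT03}.

For $b=1$ this is the transfer function of \eqref{eq:system} with $\Ld=\operatorname{div}$, $\LdH=\nabla$, $\Ham=I$ and $P_0=0$. Indeed, \eqref{eq:weak} says that $x=(sz,\nabla z)$ lies in $\Z$, with $Ax=sx$ and $L_\nu\nabla z=\sqrt2\,u-sz|_{\Gamma_1}$.

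\begin{theorem}\label{th:wave}
Let $D_b$ be the multiplication by $(1-\abs{b}^2)/(1+\abs{b}^2)$ on $L^2(\Gamma_1)$.
\begin{enumerate}
\item $\TF_b(s)\to D_b$ strongly as $s\to+\infty$. Thus \eqref{eq:wave} is regular with feedthrough $D_b$.
\item $\norm{\TF_b(s)-D_b}\ge2\norm{b}_\infty^2/(1+\norm{b}_\infty^2)$ whenever $\Re s>0$.
\item If $1/b\in L^\infty(\Gamma_1)$, then $\TF_b(s)\to D_b$ strongly as $\Re s\to\infty$, uniformly in $\Im s$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
For $s\ge1$ and $\phi\in L^2(\Gamma_1)$ let $N(s)\phi=sz|_{\Gamma_1}$, where $z\in W$ solves $s^2\ip{z,g}+\ip{\nabla z,\nabla g}=\ip{\phi,g}_{\Gamma_1}$ for all $g\in W$. Then $N(s)\ge0$. The trace inequality $s\norm{z}_{\Gamma_1}^2\le C(s^2\norm{z}^2+\norm{\nabla z}^2)$ shows that $\norm{N(s)}\le C$.

The solution of \eqref{eq:weak} satisfies $sz|_{\Gamma_1}=N(s)b\,(\sqrt2\,u-\bar b\,sz|_{\Gamma_1})$. Therefore
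\begin{equation}\label{eq:cayley}
\TF_b(s)=2\bigl(I+\bar bN(s)b\bigr)^{-1}-I.
\end{equation}
For $b=1$, Proposition~\ref{pr:formula} gives $Y=1$, so $\TF_1(s)\to0$ strongly by Theorem~\ref{th:main}. Hence $I-N(s)=(I+N(s))\TF_1(s)\to0$ strongly. For general $b$, the non-negative operators $\bar bN(s)b$ then converge strongly to $\abs{b}^2$, and (i) follows from \eqref{eq:cayley}.

The trace map $H^1(\Omega)\to L^2(\Gamma_1)$ is compact, so $\TF_b(s)-I$ is compact. Since $\mu$ has no atoms, the distance of the multiplication operator $D_b-I$ from the compact operators equals its norm. This proves (ii).
\end{proof}

When $\abs{\Im s}$ is much larger than $\Re s$, the solution travels many wavelengths into $\Omega$, and Lemma~\ref{le:layer} no longer describes it. For (iii) we therefore use a superposition of plane waves, in the spirit of Kirchhoff's approximation.

\begin{proof}[Proof of \textup{(iii)}]
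\emph{Step 1. Reductions.}
We have $\norm{D_b}<1$. With $c=(1+\abs{b}^2)/(2b)$, a solution with input $u_1$ and output $y_1$ for the coefficient $1$ has input $c(u_1+D_by_1)$ and output $c(D_bu_1+y_1)$ for the coefficient $b$. Hence
\[
\TF_b(s)=c\,\bigl(D_b+\TF_1(s)\bigr)\bigl(I+D_b\TF_1(s)\bigr)^{-1}c^{-1}.
\]
So it suffices to show that $\TF_1(s)\to0$ strongly along every sequence $s=\sigma+\mathrm i\omega$ with $\sigma\to\infty$.

By (i) and Vitali's theorem, $\TF_1(\sigma\lambda)u\to0$ locally uniformly in $\Re\lambda>0$. This settles sequences with $\omega/\sigma$ bounded. Passing to subsequences, we may assume that $\tau=\sigma/\omega\to0$ and that $\omega$ has a fixed sign. We take $\omega>0$; for $\omega<0$ one uses the complex conjugates of the functions below.

For a total set of real $\phi\in L^2(\Gamma_1)$ we will construct $z_s\in\Dt$ with
\begin{equation}\label{eq:goal}
sz_s\to\phi\ \text{ and }\ \partial_\nu z_s\to\phi\ \text{ in }L^2(\Gamma_1),\qquad\norm{(s^2-\Delta)z_s}^2_{L^2(\Omega)}=o(\sigma).
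\end{equation}
Lemma~\ref{le:stability} with $x=(sz_s,\nabla z_s)$ then gives $\TF_1(s)\phi\to0$, as required.

\step{Step 2. Flat pieces of the boundary.}
For a unit vector $\theta$ and $j\in\N$, let $F_{\theta,j}$ be the closed set of all $\zeta\in\partial\Omega$ with $\dist(\zeta,\Gamma_0)\ge1/j$ such that, whenever $\abs{\xi-\zeta}<1/j$,
\begin{equation}\label{eq:cone}
\begin{aligned}
\theta\cdot(\xi-\zeta)&\ge-\tfrac1{10}\abs{\xi-\zeta}&&\text{if }\xi\in\overline\Omega,\\
\abs{\theta\cdot(\xi-\zeta)}&\le\tfrac1{10}\abs{\xi-\zeta}&&\text{if }\xi\in\partial\Omega.
\end{aligned}
\end{equation}
By Rademacher's theorem, countably many of these sets cover $\Gamma_1$ up to a null set. Moreover, $\theta\cdot\nu\ne0$ a.e.\ on $F_{\theta,j}$. Hence the functions $\phi=\abs{\theta\cdot\nu}\ind_F$, where $F\subseteq F_{\theta,j}$ is compact with diameter less than $1/j$, form a total set.

Fix such an $F$. We use coordinates $\xi=(\xi',\xi_n)$ with $\xi_n=\theta\cdot\xi$. Choose $\beta\in\Dt$ equal to $1$ near $F$ and such that $\abs{\xi-\zeta}<1/j$ for all $\xi\in\supp\beta$ and $\zeta\in F$.

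\step{Step 3. The approximate solution.}
Let $\chi\in C_c^\infty(\R^{n-1})$ equal $1$ for $\abs{\eta}\le\frac14$ and be supported in $\{\abs{\eta}<\frac12\}$. Let $\kappa\in C^\infty(\R)$ equal $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Write
\[
\Lambda(\eta)=(s^2+\omega^2\abs{\eta}^2)^{1/2}=\sigma q+\mathrm i\omega p,\qquad\Lambda(0)=s.
\]
The real functions $p$ and $q$ are smooth in $(\eta,\tau)$ for $\abs{\eta}\le\frac12$ and small $\tau\ge0$. At $\tau=0$ we have $p=1/q=p_0:=(1-\abs{\eta}^2)^{1/2}$. So $q\ge\frac12$ and $\abs{\nabla_\eta p}\le1$ for small $\tau$. Define
\begin{gather*}
k_s(\xi)=\Bigl(\frac{\omega}{2\pi}\Bigr)^{n-1}\int\chi(\eta)\,\mathrm e^{\mathrm i\omega\eta\cdot\xi'-\Lambda(\eta)\xi_n}\dd\eta,\\
h_s(\xi)=\int_F\kappa(\sigma(\xi_n-\zeta_n))\,k_s(\xi-\zeta)\dd\mu(\zeta),\qquad z_s=\frac{\beta h_s}{s}.
\end{gather*}
Note that $(s^2-\Delta)k_s=0$.

If $\abs{\xi_n}\le\abs{\xi}/10$, the phase $\eta\cdot\xi'-p\,\xi_n$ has an $\eta$-gradient of length at least $\abs{\xi}/2$. For such $\xi$ and smooth $\alpha$ supported in $\supp\chi$, integration by parts gives
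\begin{equation}\label{eq:nonstat}
\abs[\Big]{\omega^{n-1}\int\alpha(\eta)\,\mathrm e^{\mathrm i\omega(\eta\cdot\xi'-p\xi_n)}\dd\eta}\le C\norm{\alpha}_{C^{n+1}}M(\xi),
\end{equation}
where $M(\xi)=\omega^{n-1}(1+\omega\abs{\xi})^{-n-1}$. For $\sigma\xi_n\ge-2$ all $\eta$-derivatives of $\mathrm e^{-\sigma q\xi_n}$ are uniformly bounded. Consequently,
\begin{equation}\label{eq:kernel}
\abs{k_s(\xi)}+\omega^{-1}\abs{\nabla k_s(\xi)}\le CM(\xi)\quad\text{if }\abs{\xi_n}\le\tfrac1{10}\abs{\xi}\text{ and }\sigma\xi_n\ge-2.
\end{equation}
Since $\mu(B(\xi,r))\le Cr^{n-1}$, we also have
\begin{equation}\label{eq:M}
\sup_\xi\int M(\xi-\zeta)\dd\mu(\zeta)\le C,\qquad\int M(\xi)\dd\xi\le\frac C\omega.
\end{equation}

\step{Step 4. Boundary values.}
By \eqref{eq:cone}, \eqref{eq:kernel} and \eqref{eq:M}, the functions $h_s$ and $\omega^{-1}\nabla h_s$ are uniformly bounded on $\partial\Omega\cap\supp\beta$. They tend to $0$ at the points of this set outside $F$.

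Now let $\xi\in F$ be a $\mu$-density point of $F$ at which $\partial\Omega$ is differentiable and (P1) holds. By \eqref{eq:cone}, the tangent plane has the form $\{(t,a\cdot t):t\in\R^{n-1}\}$ with $\abs{a}<\frac18$, and $\nu(\xi)=(a,-1)/\sqrt{1+\abs{a}^2}$. We rescale by $\omega$ around $\xi$. The rescaled kernels converge locally uniformly, the rescaled measures converge by (P1), and the tails are controlled by $M$. Thus
\[
h_s(\xi)\to\frac{\sqrt{1+\abs{a}^2}}{(2\pi)^{n-1}}\int\Bigl(\int\chi(\eta)\,\mathrm e^{\mathrm i(\eta-p_0(\eta)a)\cdot t}\dd\eta\Bigr)\dd t.
\]
The map $\eta\mapsto\eta-p_0(\eta)a$ is a diffeomorphism on $\{\abs{\eta}<\frac12\}$. It vanishes at $\eta_0=a/\sqrt{1+\abs{a}^2}$, where its Jacobian determinant is $1+\abs{a}^2$ and $\chi=1$. By Fourier inversion the limit equals $(1+\abs{a}^2)^{-1/2}=\phi(\xi)$.

For $\omega^{-1}\nabla h_s(\xi)$ the same computation has the extra factor $\mathrm i(\eta_0,-p_0(\eta_0))=\mathrm i\nu(\xi)$. The term containing $\kappa'$ is $O(\tau)$. Since $\mathrm i\omega/s\to1$, dominated convergence gives the first two limits in \eqref{eq:goal}.

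\step{Step 5. The residual.}
We have
\begin{multline*}
-(s^2-\Delta)z_s=\frac1s(2\nabla\beta\cdot\nabla h_s+h_s\Delta\beta)\\
+\frac\beta s\int_F\bigl(2\sigma\kappa'\,\partial_nk_s+\sigma^2\kappa''k_s\bigr)\dd\mu(\zeta),
\end{multline*}
with the same arguments as in the definition of $h_s$. In the last integral only points with $-2\le\sigma(\xi_n-\zeta_n)\le-1$ contribute. For $\xi\in\Omega\cap\supp\beta$, the first line of \eqref{eq:cone} then gives $\abs{\xi_n-\zeta_n}\le\abs{\xi-\zeta}/10$. By \eqref{eq:kernel} the last term is bounded by $C\sigma\int_FM(\xi-\zeta)\dd\mu(\zeta)$. By \eqref{eq:M} its squared $L^2(\Omega)$ norm is at most $C\sigma^2/\omega=o(\sigma)$.

For the other term it suffices to bound $h_s$ and $\omega^{-1}\nabla h_s$ in $L^2(\R^n)$. Their components are sums of at most two functions of the form
\[
v(\xi)=\omega^{n-1}\int_F\int\kappa_1(\sigma(\xi_n-\zeta_n))\,\alpha(\eta)\,\mathrm e^{\mathrm i\omega\eta\cdot(\xi'-\zeta')-\Lambda(\eta)(\xi_n-\zeta_n)}\dd\eta\dd\mu(\zeta),
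\]
where $\kappa_1\in\{\kappa,\kappa'\}$, and $\alpha$ is supported in $\supp\chi$ and uniformly bounded in $C^{n+1}$. Plancherel's theorem in $\xi'$ gives
\[
\norm{v}^2=(2\pi\omega)^{n-1}\int_F\int_F\int\abs{\alpha}^2Q\,\mathrm e^{\mathrm i\omega(\eta\cdot(\tilde\zeta'-\zeta')-p(\tilde\zeta_n-\zeta_n))}\dd\eta\dd\mu(\zeta)\dd\mu(\tilde\zeta),
\]
where
\[
Q=\int_\R\kappa_1(\sigma(t-\zeta_n))\,\overline{\kappa_1(\sigma(t-\tilde\zeta_n))}\,\mathrm e^{-\sigma q(\eta)(2t-\zeta_n-\tilde\zeta_n)}\dd t.
\]
On the support of this integrand $\sigma(2t-\zeta_n-\tilde\zeta_n)\ge-4$. Since $q\ge\frac12$, the function $Q$ and its $\eta$-derivatives are $O(1/\sigma)$. By the second line of \eqref{eq:cone} we can apply \eqref{eq:nonstat} at $\tilde\zeta-\zeta$, and \eqref{eq:M} yields $\norm{v}^2\le C/\sigma$. This completes the proof of \eqref{eq:goal}.
\end{proof}

We do not know whether (iii) holds when $1/b$ is unbounded. In the remaining examples $\Omega$ is any open set of finite perimeter. The coefficients are assumed to satisfy Assumption~\ref{as:setting} and to have traces, which we denote by the same letters.

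\begin{example}[Anisotropic waves]\label{ex:wave}
The equation $\varrho\,\partial_t^2z=\operatorname{div}(a\nabla z)$ corresponds to $\Ld=\operatorname{div}$ and $\Ham=\diag(1/\varrho,a)$. Input and output are $(\nu\cdot a\nabla z\pm\partial_tz)/\sqrt2$. The system is regular with
\[
D=\frac{Y-1}{Y+1},\qquad Y=\sqrt{\varrho\,\nu\cdot a\nu}.
\]
This includes domains with outward cusps, on which functions in $H^1(\Omega)$ need not have traces in $L^2(\partial\Omega)$.
\end{example}

\begin{example}[Maxwell equations]
Let $n=3$, $\Ld=\operatorname{curl}$ and $\Ham=\diag(\epsilon^{-1},\mu_{\mathrm m}^{-1})$, with permittivity $\epsilon$ and permeability $\mu_{\mathrm m}$. A conductivity can be included in $P_0$. As in \cite{WS13} and \cite[Section~7]{Skr21}, take the input and output $(r\,\nu\times\mathbf H\pm\Pi\mathbf E)/\sqrt2$, where $r>0$ and $r,1/r\in L^\infty(\Gamma_1)$.

Then $S_{11}=S_{22}=(r+1)/2$ and $S_{12}=S_{21}=(r-1)/2$. Since $\norm{S_{11}^{-1}S_{12}}<1$, Corollary~\ref{co:well-posed} applies. The feedthrough is $(rY-I)(rY+I)^{-1}$ on tangential fields, with $Y$ from Proposition~\ref{pr:formula}. For scalar coefficients it is the multiplication by
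\[
\frac{r\sqrt\epsilon-\sqrt{\mu_{\mathrm m}}}{r\sqrt\epsilon+\sqrt{\mu_{\mathrm m}}}.
\]
\end{example}

\begin{example}[Mindlin plate]
In the formulation of \cite[Section~7]{Skr21} we have $n=2$,
\[
L_\nu=\begin{bmatrix}0&\nu^{\mathsf T}\\ B_\nu&0\end{bmatrix},\qquad B_\nu=\begin{bmatrix}\nu_1&0&\nu_2\\0&\nu_2&\nu_1\end{bmatrix},
\]
$\Ham_1=\diag\bigl(\frac1{\varrho h},\frac{12}{\varrho h^3},\frac{12}{\varrho h^3}\bigr)$ and $\Ham_2=\diag(\mathbf D_b,\mathbf D_s)$. The scattering system \eqref{eq:system} is regular with $D=(Y-I)(Y+I)^{-1}$, where
\[
Y=\diag\Bigl((\varrho h\,\nu^{\mathsf T}\mathbf D_s\nu)^{1/2},\ \bigl(\tfrac{\varrho h^3}{12}B_\nu\mathbf D_bB_\nu^{\mathsf T}\bigr)^{1/2}\Bigr).
\]
\end{example}

\appendix
\section{Two Systems That Are Not Regular}

Proposition~\ref{pr:bcs} needs only a bounded and uniformly positive $\Ham$. The first example shows that this is not enough for regularity, even on a ball.

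\begin{example}
In Example~\ref{ex:wave} let $\Omega$ be the unit ball, $\Gamma_1=\partial\Omega$ and $a=I$. Put $d_k=2^{-k^2}$ for $k\ge0$. On the shell $d_{k+1}<1-\abs{\xi}\le d_k$ let $\varrho=1$ if $k$ is even and $\varrho=4$ if $k$ is odd.

For $s_k=(d_kd_{k+1})^{-1/2}$ we have $s_kd_k\to\infty$ and $s_kd_{k+1}\to0$. So $\varrho$ has the trace $1$ along $(s_{2k})$ and the trace $4$ along $(s_{2k+1})$. By Theorem~\ref{th:main}, $\TF(s_{2k})\to0$ and $\TF(s_{2k+1})\to\frac13I$ strongly.
\end{example}

The measure in Assumption~\ref{as:setting} lives on a rectifiable part of the boundary. The second example shows that finite length of the controlled boundary is no substitute.

\begin{example}
Let $\Gamma\subseteq\R^2$ be the four-corner Cantor set, whose $k$-th generation consists of $4^k$ squares of side $4^{-k}$. Its natural probability measure $\mu$ is a multiple of the length measure on $\Gamma$, and $\mu(B(\xi,r))\le Cr$.

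Define $\TF_1$ by \eqref{eq:weak} with $W=H^1(\R^2)$, $b=1$, and $L^2(\mu)$ as boundary space. Then \eqref{eq:cayley} holds, where $N(s)$ has the kernel $\frac{s}{2\pi}\mathrm K_0(s\abs{\xi-\zeta})$. Here and below $\mathrm K_j$ are the modified Bessel functions. By Schur's test, $N(s)$ is uniformly bounded.

Suppose that $\TF_1(s)$ converges strongly. Since $(I+N(s))^{-1}$ is uniformly positive, $N(s)$ converges strongly too. With the bounded function $\theta(r)=r^{-1}(\mu\otimes\mu)\{\abs{\xi-\zeta}<r\}$, it follows that
\[
\ip{N(s)1,1}=\frac1{2\pi}\int_0^\infty\theta(t/s)\,t^2\mathrm K_1(t)\,\frac{\mathrm dt}{t}
\]
has a limit. The Mellin transform of $t^2\mathrm K_1(t)$ at $\mathrm i\lambda$ is $2^{\mathrm i\lambda}$ times the product of the values of the gamma function at $(1+\mathrm i\lambda)/2$ and $(3+\mathrm i\lambda)/2$. It has no real zeros $\lambda$. By Wiener's Tauberian theorem \cite[Theorem~9.7]{Rud91}, the means of $\theta(t/s)$ with respect to $\mathrm dt/t$ over all compact subintervals of $(0,\infty)$ have one common limit.

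However, the squares of generation $k$ have diameter $\sqrt2\cdot4^{-k}$ and mutual distance at least $2\cdot4^{-k}$. So $\theta(4^{-k}t)=1/t$ for $\sqrt2<t<2$ and all $k$. Along $s=4^k$, two disjoint subintervals of $(\sqrt2,2)$ therefore give different limits. This contradiction shows that $\TF_1(s)$ has no strong limit.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFP00} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bro93} R.~M. Brown, \emph{The trace of the heat kernel in Lipschitz domains}, Trans. Amer. Math. Soc. \textbf{339} (1993), 889--900.

\bibitem{DG54} E.~De~Giorgi, \emph{Su una teoria generale della misura $(r-1)$-dimensionale in uno spazio ad $r$ dimensioni}, Ann. Mat. Pura Appl. (4) \textbf{36} (1954), 191--213.

\bibitem{GZ05} B.-Z. Guo and X.~Zhang, \emph{The regularity of the wave equation with partial Dirichlet control and colocated observation}, SIAM J. Control Optim. \textbf{44} (2005), 1598--1613.

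\bibitem{GZ07} B.-Z. Guo and Z.-X. Zhang, \emph{On the well-posedness and regularity of the wave equation with variable coefficients}, ESAIM Control Optim. Calc. Var. \textbf{13} (2007), 776--792.

\bibitem{KZ15} M.~Kurula and H.~Zwart, \emph{Linear wave systems on $n$-D spatial domains}, Internat. J. Control \textbf{88} (2015), 1063--1077.

\bibitem{Mag12} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MS07} J.~Malinen and O.~J. Staffans, \emph{Impedance passive and conservative boundary control systems}, Complex Anal. Oper. Theory \textbf{1} (2007), 279--300.

\bibitem{Rud91} W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Skr21} N.~Skrepek, \emph{Well-posedness of linear first order port-Hamiltonian systems on multidimensional spatial domains}, Evol. Equ. Control Theory \textbf{10} (2021), 965--1006. Section numbers refer to the preprint arXiv:1910.09847 of October 2019.

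\bibitem{SP} N.~Skrepek and D.~Pauly, \emph{Weak equals strong $L^2$ regularity for partial tangential traces on Lipschitz domains}, arXiv:2309.14977.

\bibitem{Sta05} O.~J. Staffans, \emph{Well-posed linear systems}, Cambridge University Press, 2005.

\bibitem{VL57} M.~I. Vishik and L.~A. Lyusternik, \emph{Regular degeneration and boundary layer for linear differential equations with small parameter}, Uspekhi Mat. Nauk \textbf{12} (1957), no.~5, 3--122.

\bibitem{Wei94a} G.~Weiss, \emph{Transfer functions of regular linear systems. Part I: Characterizations of regularity}, Trans. Amer. Math. Soc. \textbf{342} (1994), 827--854.

\bibitem{Wei94b} G.~Weiss, \emph{Regular linear systems with feedback}, Math. Control Signals Systems \textbf{7} (1994), 23--57.

\bibitem{Wei04} G.~Weiss, \emph{Is the conservative wave equation regular?}, Problem~7.4 in: Unsolved Problems in Mathematical Systems and Control Theory (V.~D. Blondel and A.~Megretski, eds.), Princeton University Press, 2004.

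\bibitem{WS13} G.~Weiss and O.~J. Staffans, \emph{Maxwell's equations as a scattering passive linear system}, SIAM J. Control Optim. \textbf{51} (2013), 3722--3756.

\bibitem{WT03} G.~Weiss and M.~Tucsnak, \emph{How to get a conservative well-posed linear system out of thin air. Part I. Well-posedness and energy balance}, ESAIM Control Optim. Calc. Var. \textbf{9} (2003), 247--273.

\bibitem{ZLMV10} H.~Zwart, Y.~Le~Gorrec, B.~Maschke, and J.~Villegas, \emph{Well-posedness and regularity of hyperbolic boundary control systems on a one-dimensional spatial domain}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010), 1077--1093.

\end{thebibliography}

\end{document}
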